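\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{keylemma}{Key Lemma}

\begin{document}

\title[Horospherical minimality and measure rigidity]{Horospherical minimality and measure rigidity on laminations without simply connected leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a minimal compact lamination by negatively curved manifolds, none of which is simply connected, every horosphere is dense and every ergodic horospherical measure is conformal. For hyperbolic surfaces, horocycle arcs of length $T$ are invariant under the geodesic flow up to an error $O((\log T)^{-1/2})$, and this extends to locally symmetric leaves. Both the rate and the hypothesis on the leaves are optimal.
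\end{abstract}

\maketitle

\section{Introduction}

On a closed hyperbolic surface all horocycles are dense in the unit tangent bundle, by a theorem of G.A. Hedlund \cite{He}, and H. Furstenberg showed that the horocycle flow is uniquely ergodic \cite{Fu}. These facts extend to variable curvature \cite{BoM} and to horospherical subgroups of semisimple groups \cite{Ve}. On manifolds of infinite type uniqueness is lost. Its substitute is the quasi-invariance of ergodic Radon measures under the geodesic flow, established under various geometric assumptions by O. Sarig \cite{Sa}, F. Ledrappier \cite{Le}, and O. Landesberg and E. Lindenstrauss \cite{LL}.

\medskip

For a minimal compact lamination by hyperbolic surfaces, all this may fail: the horocycle flow can preserve tori which the geodesic flow displaces \cite{MMV}. F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and A. Verjovsky proved in \cite{ADMV} that the horocycle flow is minimal when no leaf is simply connected, and observed that the surfaces may have variable curvature. S. Matsumoto \cite{Ma} deduced its minimality from that of the affine action for smooth foliations satisfying a holonomy condition, which holds in codimension one. Unique ergodicity is known for Riemannian foliations \cite{ADMV2} and for certain projective suspensions \cite{BG,BEW}. These last results rely on the transverse structure.

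Here we keep only the topological hypothesis of \cite{ADMV}. We allow leaves of any dimension, we pass from closed invariant sets to invariant measures, and we find the optimal rate. We also prove a converse.

\medskip

A finite measure on the unit tangent bundle $T^1\cF$ is \emph{horospherical} if it is locally the product of the Riemannian volume on stable horospheres with a transverse invariant measure. It is \emph{conformal} if the geodesic flow $g_t$ multiplies this transverse measure by constants.

\begin{theorem}\label{main}
Let $(M,\cF)$ be a minimal compact lamination by negatively curved manifolds of dimension at least two. If no leaf is simply connected, then:
\begin{itemize}
\item[(i)] every horosphere is dense in $T^1\cF$;
\item[(ii)] every ergodic horospherical measure is conformal.
\end{itemize}
\end{theorem}

For locally symmetric leaves we obtain an effective statement, valid on the frame bundle. Throughout the paper, $G$ is a connected semisimple Lie group with trivial center and no compact factors, and $K$ is a maximal compact subgroup. Let $(a_t)$ be an $\R$-diagonalizable one-parameter subgroup that projects nontrivially to each simple factor. Let $H$ be its centralizer, $N=\{g: a_{-t}ga_t\to e \text{ as } t\to+\infty\}$ its horospherical group, and $Q=HN$. The frame bundle $X$ of a lamination modelled on $G/K$ carries a right $G$-action. For a function $f$ on $X$ we put $f_b(x)=f(xb)$ and
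\[
\cA_tf(x)=\frac1{|D|}\int_D f(x\,a_tna_{-t})\,dn,
\]
where $D\subset N$ is the exponential of a Euclidean unit ball. We write $\|f\|_m$ for the supremum of the derivatives of order at most $m$ along the orbits, which are assumed continuous on $X$.

\begin{theorem}\label{symmetric}
Let $X$ be the frame bundle of a minimal compact lamination modelled on $G/K$. Assume that no leaf has its fundamental group in a proper normal subgroup of $G$. (For simple $G$, this says that no leaf is simply connected.) Then:
\begin{itemize}
\item[(i)] there is $m=m(G)$ such that, for each $b\in H$ and some constant $C_b$,
\[
\|\cA_tf_b-\cA_tf\|_\infty\le C_b\,t^{-1/2}\|f\|_m\qquad\text{for all $f$ and all }t\ge1;
\]
\item[(ii)] every $N$-invariant probability measure on $X$ is $Q$-invariant;
\item[(iii)] the action of $N$ on $X$ is minimal.
\end{itemize}
\end{theorem}

If $G$ is simple of higher rank, the hypothesis forces the lamination to be a single leaf, by \cite{FG}. The theorem is therefore of interest in rank one and for products. For $G=PSL(2,\R)$ we have $X=T^1\cF$, and $\cA_t$ is the average over a horocycle arc of length $2e^t$. Measures invariant under the affine group correspond bijectively to harmonic measures \cite{BM}, so we get:

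\begin{corollary}
For a minimal compact lamination by oriented hyperbolic surfaces without simply connected leaves, the projection $T^1\cF\to M$ induces a bijection between horocycle invariant probability measures and harmonic probability measures. In particular, the horocycle flow is uniquely ergodic if and only if the harmonic measure is unique.
\end{corollary}

Unique ergodicity can fail under these assumptions, see \cite[Remark 1]{ADMV2}. The next two results show that neither the rate nor the hypothesis can be improved.

\begin{theorem}\label{rate}
There is a minimal analytic foliation of a closed manifold by hyperbolic surfaces, none of them simply connected, such that for every $m$
\[
\limsup_{t\to\infty}\ t^{1/2}\sup_{\|f\|_m\le1}\|\cA_t(f\circ g_1)-\cA_tf\|_\infty>0 .
\]
\end{theorem}

\begin{theorem}\label{converse}
Let $\cF$ be a minimal compact lamination modelled on $G/K$ which has a simply connected leaf. There is a minimal compact lamination $\cF'$, whose frame bundle $X'$ is a $G$-extension of $X$, such that:
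\begin{itemize}
\item[(i)] every leaf of $\cF$ is isometric to a leaf of $\cF'$;
\item[(ii)] some nonempty closed $N$-invariant set $Y\subset X'$ is disjoint from $Ya_t$ for some $t$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{equivalence}
Let $\cF$ be a minimal compact lamination by oriented hyperbolic surfaces. Consider all the minimal compact laminations by oriented hyperbolic surfaces that contain an isometric copy of each leaf of $\cF$. These three statements are equivalent:
\begin{itemize}
\item[(i)] $\cF$ has no simply connected leaf.
\item[(ii)] In all these laminations the horocycle flow is minimal.
\item[(iii)] In all these laminations every horocycle invariant probability measure is invariant under the geodesic flow.
\end{itemize}
\end{corollary}

For instance, \cite{ABMP} gives minimal laminations having both planes and surfaces of infinite type as leaves. Theorem \ref{converse} then shows that one geometrically infinite leaf does not guarantee minimality. (That condition is listed in \cite[Theorem 2]{ADMV}, which we do not use; see also the corrigendum to that paper.) We do not claim that $\cF'$ can be taken to be a foliation of a manifold.

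\medskip

Section \ref{Skey} proves Theorem \ref{main}. The use of short loops along a geodesic ray comes from \cite{Sa,ADMV,LL}. The new point is a volume estimate: the loops produce all small time shifts, on a definite proportion of each large ball. Section \ref{Ssym} proves Theorem \ref{symmetric}, using the loops to trade derivatives along $H$ for derivatives along $N$. Sections \ref{Srate} and \ref{Sconv} contain the two constructions.

\section{Preliminaries and notation}

\subsection*{Negatively curved leaves}
Laminations are as in \cite{ADMV}, with plaques of any dimension. The leafwise metric is smooth on the leaves and varies continuously in the $C^\infty$ topology. If it is negatively curved, we rescale it so that the curvature lies in some interval $[-\kappa^2,-1]$. We write each leaf as $L=\Gamma\backslash\tilde L$. The following comparison estimates hold uniformly in all the covers $\tilde L$.
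\begin{itemize}
\item[(G1)] If two sides of a triangle make an angle at least $\theta$, the third is no shorter than their sum minus $O_\theta(1)$.
\item[(G2)] A geodesic segment or ray at distance $r$ from a point is seen from it under an angle $O(e^{-r})$.
\item[(G3)] In polar coordinates the volume density increases with $r$, and for $r\ge1$ its logarithmic derivative lies between two positive constants. Thus $\vol B(p,r)$ changes by a bounded factor when $p$ and $r\ge1$ change by bounded amounts.
\item[(G4)] Let a ray $c$ from $p$ make an angle at least $\theta$ with the direction of $\xi\in\partial\tilde L$, and let $\beta$ be a Busemann function at $\xi$. The angle at $c(r)$ between $p$ and $\xi$ is $O_\theta(e^{-r})$, and $\beta(c(r))-r$ decreases to a limit with error $O_\theta(e^{-r})$.
\end{itemize}
Here (G4) follows from (G1) and (G2), since the derivative of $\beta(c(r))$ is the cosine of the angle in question.

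The first half of the next lemma is essentially in \cite[Section 5]{ADMV}.

\begin{lemma}\label{loops}
Under the hypotheses of Theorem \ref{main}, there is $\varepsilon>0$ such that for every leaf
\begin{equation}\label{inj}
\varepsilon\le\min_{\gamma\in\Gamma\setminus\{e\}}d(p,\gamma p)\le\varepsilon^{-1}\qquad\text{for all }p\in\tilde L.
\end{equation}
Any group of isometries of $\tilde L$ satisfying \eqref{inj} acts minimally on $\partial\tilde L$.
\end{lemma}

\begin{proof}
Short loops lie in plaques, which gives the lower bound. By \cite{EMT}, some leaf has trivial holonomy. It contains a nonconstant geodesic loop. Any nearby leafwise geodesic segment ends close to its origin and in the same plaque, while the endpoints of its lift are at distance equal to its length. Hence the points of a nonempty open subset of $M$ carry essential loops of bounded length. By minimality and compactness, every point is at bounded leafwise distance from this set. This proves \eqref{inj}.

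A group satisfying \eqref{inj} is discrete, and each of its nontrivial elements translates an axis by at least $\varepsilon$. The projection to the axis contracts exponentially with the distance, so a point moved by at most $\varepsilon^{-1}$ is at bounded distance from the axis. Thus every point is at bounded distance from some axis. The limit set is therefore $\partial\tilde L$, and a nonelementary group acts minimally on its limit set.
\end{proof}

\subsection*{Horospheres and horospherical measures}
Lift $u\in T^1\cF$ to $\tilde u\in T^1\tilde L$. Let $b_u$ be the Busemann function which equals $-t$ at the base point $p_t(u)$ of $g_t\tilde u$. For $z\in\tilde L$, let $v_u(z)\in T^1\cF$ be the projection of $-\nabla b_u(z)$. The horosphere of $u$ is $W(u)=v_u(\{b_u=0\})$, and $v_u(z)\in g_{-b_u(z)}W(u)$. An axial isometry preserves no horosphere, so $v_u$ is injective on $\{b_u=0\}$. We denote by $\lambda$ the Riemannian volume of this hypersurface, and by $J_t(u)$ the Jacobian of $g_t:W(u)\to W(g_tu)$ at $u$.

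The horospheres form the strong stable lamination of the leafwise geodesic flow, and $J$ is continuous (see for example \cite{BGM}). A finite measure $\mu$ is horospherical exactly when
\begin{equation}\label{mtp}
\iint_{v\in W(u)}\phi(u,v)\,d\lambda(v)\,d\mu(u)=\iint_{v\in W(u)}\phi(v,u)\,d\lambda(v)\,d\mu(u)
\end{equation}
for all Borel $\phi\ge0$. Then $\mu_t=(g_t)_*(J_t\mu)$ is horospherical too, and $\mu$ is conformal if every $\mu_t$ is proportional to $\mu$. By the ergodic decomposition theorem for transverse invariant measures, two horospherical measures are mutually singular if their decompositions into ergodic probability measures are mutually singular.

\subsection*{Locally symmetric leaves}
A lamination is \emph{modelled on} $G/K$ if its plaques are open subsets of $G/K$, glued by elements of $G$ that depend continuously on the transverse variable. Gluing the corresponding open subsets of $G$ gives its frame bundle $X$, and $M=X/K$. If $\Gamma_x$ is the stabilizer of $x\in X$, the corresponding leaf is $\Gamma_x\backslash G/K$. Some neighborhood of $e$ meets every $\Gamma_x$ trivially. Hence the Chabauty closure $\cS$ of $\{\Gamma_x:x\in X\}$ is a compact set of discrete subgroups, invariant under conjugation.

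Let $N^-$ be the horospherical group opposite to $N$. The big cell $\cO=NHN^-$ is Zariski open in $G$. On it, Haar measure is $\delta(b)\,dn\,db\,dn^-$ with $\delta$ smooth and positive. We rescale time so that the eigenvalues of $\Ad a_t$ on the Lie algebra $\fn$ of $N$ are $e^{\alpha t}$ with $\alpha\ge1$, and we write $n_k=a_kna_{-k}$. Since $D$ has smooth boundary,
\begin{equation}\label{folner}
\|\cA_t(F(\cdot\,n_k))-\cA_tF\|_\infty\le Ce^{k-t}\|F\|_\infty
\end{equation}
for $k\le t$ and $n$ in a fixed compact subset of $N$.

\section{Horospheres on laminations without simply connected leaves}\label{Skey}

We assume the hypotheses of Theorem \ref{main}, and put $V_k(u)=\vol B(p_k(u),k)$, the ball being taken in the universal cover.

\begin{keylemma}
For every $\tau>0$ there is $C\ge1$ with the following property. For all $u\in T^1\cF$ and $k\ge C$, there is $\gamma\in\Gamma$ moving $p_k(u)$ by at most $C$, such that the set $Z$ of points $z\in B(p_k(u),k+C)$ satisfying
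\[
b_u(z)\in[0,\tau],\qquad b_u(\gamma z)\in[2\tau,3\tau],\qquad \angle(v_u(z),v_u(\gamma z))\le Ce^{-k}
\]
has volume at least $V_k(u)/C$.
\end{keylemma}

\begin{proof}
Suppose that the conclusion with $C=i$ fails for some $u_i$ and $k_i\ge i$. We will show that along a subsequence it holds with a constant independent of $i$, which is a contradiction.

\medskip
\noindent\emph{Step 1. Passing to a limit.}
Identify the universal covers with a fixed Euclidean space by the exponential maps at the points $p_{k_i}(u_i)$, and call the origin $p$. Since $M$ is compact, along a subsequence the metrics converge smoothly on compact sets to that of the universal cover of a leaf. By Ascoli's theorem, we may assume that the deck groups converge geometrically to a group $\Gamma_\infty$ of isometries, which satisfies \eqref{inj}. We may also assume that the directions of the endpoints $\xi_i$ of $\tilde u_i$ converge to the direction of a point $\xi$. Then $\beta_i=b_{u_i}+k_i$ converges locally uniformly to the Busemann function $\beta$ at $\xi$ with $\beta(p)=0$.

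By Lemma \ref{loops}, there is $\gamma\in\Gamma_\infty$ with $\xi'=\gamma^{-1}\xi\ne\xi$. It is a limit of deck transformations $\gamma_i$.

\medskip
\noindent\emph{Step 2. Choosing the time shift.}
Let $c_w$ be the ray from $p$ with initial vector $w$, and put
\[
\ell(w)=\lim_{r\to\infty}\big(\beta(c_w(r))-r\big),\qquad \ell'(w)=\lim_{r\to\infty}\big(\beta(\gamma c_w(r))-r\big).
\]
By (G4), $\ell$ is finite and continuous away from the direction of $\xi$. It tends to $-\infty$ at that direction, because the limit is monotone. The same holds for $\ell'$ and $\xi'$. On an arc joining the two directions there is thus a vector $w_0$ with $\ell'(w_0)-\ell(w_0)=2\tau$.

Since (G4) is uniform in $i$, there are $\theta,R>0$ such that, for large $i$, $\angle(w,w_0)<\theta$ and $r\ge R$,
\[
|\beta_i(c_w(r))-r-\ell(w_0)|<\tau/4,\qquad|\beta_i(\gamma_ic_w(r))-r-\ell(w_0)-2\tau|<\tau/4,
\]
and the angle at $c_w(r)$ between $\xi_i$ and $\gamma_i^{-1}\xi_i$ is $O(e^{-r})$. Let $\mathcal C_\theta$ be the open cone of angle $\theta$ around $w_0$. The three conditions in the statement then hold on the shell
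\[
Z_i=\{z\in\mathcal C_\theta:\ \tau/4\le d(p,z)-k_i+\ell(w_0)\le3\tau/4\}.
\]

\medskip
\noindent\emph{Step 3. The volume of the shell.}
As $\Gamma_\infty$ acts minimally at infinity, finitely many of its translates of $\mathcal C_{\theta/3}$ cover the complement of a ball. Fix a large $R'$. For large $i$, the translates of $\mathcal C_{2\theta/3}$ by approximating deck transformations cover the sphere $\partial B(p,R')$. Apply (G2) to the parts of the rays from $p$ that lie beyond this sphere. If $R'$ is large enough, it shows that the corresponding translates of $\mathcal C_\theta$ cover the whole complement of $B(p,R')$. Therefore, in the $i$-th metric,
\[
V_{k_i}(u_i)\le O(1)+O(1)\vol\big(\mathcal C_\theta\cap B(p,k_i+O(1))\big).
\]
By (G3), the right-hand side is $O(\vol Z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The closure of a horosphere contains a minimal set $\cM$ of the strong stable lamination. Each $g_t\cM$ is also minimal. So, as in \cite{ADMV}, the set $T=\{t: g_t\cM\cap\cM\neq\emptyset\}$ is the stabilizer of $\cM$, a closed subgroup of $\R$. Apply the Key Lemma to $u\in\cM$ and let $k\to\infty$. By compactness, $g_{[-\tau,0]}\cM$ meets $g_{[-3\tau,-2\tau]}\cM$. Thus $T$ meets $[\tau,3\tau]$ for every $\tau>0$, and $T=\R$.

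It follows that $\cM$ contains the projection of every vector pointing to the $\Gamma$-orbit of the endpoint of $\tilde u$. By Lemma \ref{loops}, it contains $T^1L$, which is dense in $T^1\cF$.

\medskip
(ii) Let $\mu$ be an ergodic horospherical probability measure, and $\tau>0$. We claim that
\[
\nu=\int_0^\tau\mu_{-t}\,dt\qquad\text{and}\qquad\nu'=\int_{2\tau}^{3\tau}\mu_{-t}\,dt
\]
are not mutually singular. Otherwise, for any $\eta>0$ there are disjoint compact sets $E,E'$ with $\nu(E^c)+\nu'(E'^c)<\eta$. This means that $\int\phi\,d\mu<\eta$, where
\[
\phi(v)=\int_0^\tau 1_{E^c}(g_{-t}v)J_{-t}(v)\,dt+\int_{2\tau}^{3\tau}1_{E'^c}(g_{-t}v)J_{-t}(v)\,dt.
\]

Let $C$ be given by the Key Lemma. Suppose that $z\in B(p_k(u),k+2C)$ and $b_u(z)\ge0$. The ray from $z$ directed by $-\nabla b_u$ enters the convex horoball $\{b_u\le-k\}$ orthogonally, after a time at least $k$. By (G1), it does so within distance $C'=2C+O(1)$ of $p_k(u)$. Define
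\[
P_k(u)=\{v\in W(u): d(p_k(u),p_k(v))\le C'\},
\]
where $u$ and $v$ are lifted to the same horosphere. The relation $v\in P_k(u)$ is symmetric, and it implies $V_k(v)=O(V_k(u))$ by (G3). Also $\lambda(P_k(u))=O(V_k(u))$. Indeed, flowing $P_k(u)$ backwards for unit time sweeps out a volume at least $\lambda(P_k(u))$ inside $B(p_k(u),k+C'+1)$.

For large $k$, no vector of $E$ makes an angle at most $Ce^{-k}$ with a vector of $E'$ at the same point. Then every $z\in Z$ has $v_u(z)\notin E$ or $v_u(\gamma z)\notin E'$. Both $Z$ and $\gamma Z$ lie in $B(p_k(u),k+2C)$, and the volume element at the base point of $g_{-t}v$ is $J_{-t}(v)\,d\lambda(v)\,dt$. Hence, for every $u$,
\[
\frac1C\le\frac{\vol Z}{V_k(u)}\le\frac1{V_k(u)}\int_{P_k(u)}\phi\,d\lambda.
\]
Integrating and using \eqref{mtp}, we get
\[
\frac1C\le\int\phi(v)\int_{P_k(v)}\frac{d\lambda(u)}{V_k(u)}\,d\mu(v)\le C''\eta,
\]
with $C''$ independent of $k$ and $\eta$. This is absurd for small $\eta$, and the claim follows.

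All the measures $\mu_t$ are ergodic. By the claim, $\mu_{-t}$ and $\mu_{-t'}$ are proportional for some $t\in[0,\tau]$ and $t'\in[2\tau,3\tau]$. So the closed subgroup $\{t:\mu_t\in\R\mu\}$ meets $[\tau,3\tau]$ for every $\tau>0$, and it equals $\R$.
\end{proof}

\section{Horospherical averages on locally symmetric leaves}\label{Ssym}

We now assume the hypotheses of Theorem \ref{symmetric}. The first lemma is a version of Borel's density theorem. Its proof starts from the stabilizer system of E. Glasner and B. Weiss \cite{GW}.

\begin{lemma}\label{zariski}
Every $\Lambda\in\cS$ is Zariski dense in $G$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The map $x\mapsto\Gamma_x$ is upper semicontinuous, so it has a point of continuity $x_0$. Put $\Gamma_0=\Gamma_{x_0}$. If $\Lambda=\lim\Gamma_{y_k}$, $y_k\to y$ and $yg_j\to x_0$, then $g_j^{-1}\Lambda g_j\to\Gamma_0$. Thus $\Gamma_0$ is a limit of conjugates of every $\Lambda\in\cS$. In particular, no member of $\cS$ lies in a proper normal subgroup, and the closure $\cS_0$ of the conjugacy class of $\Gamma_0$ is minimal.

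\medskip
\noindent\emph{Step 2.} We show that no $\Lambda\in\cS$ lies in a proper parabolic subgroup $H'N'$. Here $H'$ is the centralizer of a one-parameter group $(c_t)$ which expands the unipotent radical $N'$. Suppose that $\Lambda\subset H'N'$. The sets $\{n\in N':n\gamma n^{-1}\in H'\}$, for $\gamma\in\Lambda$, are countably many analytic subsets of $N'$. Conjugate $\Lambda$ by an element outside all the proper ones. After this, every $\gamma\in\Lambda\cap H'$ satisfies $[n,\gamma]\in H'\cap N'=\{e\}$ for all $n\in N'$. So $\Lambda\cap H'$ centralizes the Lie algebra of $N'$ and, by Killing duality, its opposite. These two generate a nonzero ideal, so $\Lambda\cap H'$ lies in a proper normal subgroup.

On the other hand, if $t_k\to+\infty$ and $c_{t_k}\gamma_kc_{-t_k}$ converges, with $\gamma_k\in\Lambda$, then $\gamma_k$ converges to an element of $H'$ and is eventually constant. Hence $c_t\Lambda c_{-t}\to\Lambda\cap H'$. This group belongs to $\cS$, contradicting Step 1.

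\medskip
\noindent\emph{Step 3.} Fix $r$, and let $I(\Lambda)$ be the space of polynomials of degree at most $r$ on $\mathrm{End}(\fg)$ that vanish on $\Ad\Lambda$. If $\Lambda_k\to\Lambda$, every limit of the spaces $I(\Lambda_k)$ is contained in $I(\Lambda)$. Thus $\dim I(\Lambda)\le\dim I(\Gamma_0)$ on $\cS$, with equality on $\cS_0$, and $I$ is continuous on $\cS_0$. Taking an exterior power gives a continuous equivariant map from $\cS_0$ to the projective space of a representation of $G$.

Let $G=KAN_0$ be an Iwasawa decomposition. The connected group $AN_0$ is triangularizable over $\R$, so it fixes a point in every nonempty compact invariant subset of projective space. Hence for some $\Lambda\in\cS_0$ the line $\R v$ representing $I(\Lambda)$ is fixed by $AN_0$, and $v$ has a dominant restricted weight $\chi$. If $\chi\ne0$, the Bruhat decomposition shows that the stabilizer of $\R v$ lies in the proper parabolic subgroup associated with $\chi$. As $\Lambda$ stabilizes $\R v$, Step 2 excludes this. So $\chi=0$, and $v$ is fixed by $G$, which has no compact factors.

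By minimality, $I$ is constant on $\cS_0$. As $r$ is arbitrary, the Zariski closure of $\Gamma_0$ in $G$ is normal, so it is $G$. The inequality $\dim I(\Lambda)\le\dim I(\Gamma_0)$ now gives the lemma.
\end{proof}

We will use twice the Poincar\'e lemma with compact supports, in the following form. On a connected unimodular Lie group, take a basis $Y_j$ of left invariant, or of right invariant, vector fields. Every smooth $\theta$ of zero integral supported in a given compact set can be written as
\begin{equation}\label{div}
\theta=\sum_jY_j\psi_j,\qquad\|\psi_j\|_{C^r}\le C_r\|\theta\|_{C^r},
\end{equation}
with the $\psi_j$ supported in a fixed compact set.

\begin{lemma}\label{trade}
For every compact $\Omega\subset G$ there are a compact $\Omega'\subset\cO$ and a constant $C$ with the following property. Let $\Lambda\in\cS$, and let $\theta$ be smooth, supported in $\Omega$, with zero integral. There is a smooth $\theta'$ supported in $\Omega'$, with $\|\theta'\|_{C^2}\le C\|\theta\|_{C^3}$, such that
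\[
\int_N\theta'(ng)\,dn=0\quad\text{for all }g\in G,\qquad\text{and}\qquad\int_G\Phi\,\theta=\int_G\Phi\,\theta'
\]
for every continuous left $\Lambda$-invariant function $\Phi$.
\end{lemma}

\begin{proof}
Write $\partial_Y\psi(g)=\frac d{ds}\psi(\exp(sY)g)|_{s=0}$. By \eqref{div}, it suffices to treat $\partial_Y\psi$, where $Y$ is a basis vector and $\psi$ is supported in a fixed compact set $\Omega_1$.

Fix $\Lambda$ and $g\in\Omega_1$. By Lemma \ref{zariski}, the set of $\gamma\in\Lambda$ with $\gamma g\in\cO$ is Zariski dense. For these $\gamma$, the spaces $\Ad(\gamma^{-1})\fn$ therefore span the ideal generated by $\fn$, which is $\fg$. Choose such elements $\gamma_i$, and $W_i\in\fn$, so that the vectors $\Ad(\gamma_i^{-1})W_i$ form a basis. Write $Y=\sum c_i\Ad(\gamma_i^{-1})W_i$. If $\psi$ is supported near $g$, put
\[
\theta'=\sum_ic_i\,\partial_{W_i}\big(\psi(\gamma_i^{-1}\,\cdot\,)\big).
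\]
This function is supported in $\cO$ and has zero integral on each coset $Ng'$. Changing variables by $\gamma_i$ in each term gives $\int\Phi\,\theta'=\int\Phi\,\partial_Y\psi$. A finite partition of unity on $\Omega_1$ takes care of a general $\psi$.

These choices remain valid, with uniform bounds, if $\Lambda$ is replaced by a nearby group and the $\gamma_i$ by nearby elements of it. We conclude by compactness of $\cS$.
\end{proof}

Next we need a standard square function estimate. Let $W_i$ be a basis of $\fn$ with $\Ad(a_t)W_i=e^{\alpha_it}W_i$. For $F\in C(X)$ put
\[
S_{i,k}F(x)=\frac12\int_\R F\big(x\exp(se^{\alpha_ik}W_i)\big)\,\mathrm{sgn}(s)\,e^{-|s|}\,ds,\qquad S_kF=\sum_i|S_{i,k}F|.
\]

\begin{lemma}\label{square}
{\rm(a)} For every compact $\Omega\subset N$ there are a compact $\Omega'\subset N$ and a constant $C$ such that, for all smooth $\psi$ of zero integral supported in $\Omega$,
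\[
\Big|\int_NF(xn_k)\psi(n)\,dn\Big|\le C\|\psi\|_{C^2}\int_{\Omega'}S_kF(xn_k)\,dn.
\]
{\rm(b)} Summing over integers, $\sum_{1\le k\le t}\cA_t\big((S_kF)^2\big)(x)\le C\|F\|_\infty^2$.
\end{lemma}

\begin{proof}
(a) Regard the $W_i$ as left invariant fields on $N$, and write $\psi=\sum W_i\psi_i$ as in \eqref{div}. Let $U_i$ be the convolution of $n\mapsto F(xn_k)$ with $e^{-|s|}/2$ along the flow of $W_i$. Then $(1-W_i^2)U_i(n)=F(xn_k)$ and $W_iU_i(n)=S_{i,k}F(xn_k)$. The estimate follows from an integration by parts:
\[
\int F(xn_k)\,W_i\psi_i(n)\,dn=-\int S_{i,k}F(xn_k)\,(1-W_i^2)\psi_i(n)\,dn.
\]

(b) Fix $i$. Let $U(n)=F(xn)$ on $a_tD\exp([-1,1]W_i)a_{-t}$, and $U=0$ elsewhere on $N$. For $n\in a_tDa_{-t}$, replacing $F(x\,\cdot)$ by $U$ changes $S_{i,k}F(xn)$ by at most $\exp(-e^{t-k})\|F\|_\infty$. The squares of these errors have bounded sum. On each flow line of $W_i$, the operator $S_{i,k}$ is a Fourier multiplier of modulus $e^{\alpha_ik}|\zeta|/(1+e^{2\alpha_ik}\zeta^2)$. The sum over $k$ of the squares of these moduli is bounded in $\zeta$. By Plancherel's theorem,
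\[
\sum_k\|S_{i,k}U\|^2_{L^2(N)}\le C\|U\|^2_{L^2(N)}\le C'|a_tDa_{-t}|\,\|F\|_\infty^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
(i) Fix $x$, and put $\phi(b)=\cA_tf_b(x)$ for $b\in H$. The constants below do not depend on $x$, $t$ or $f$.

\medskip
\noindent\emph{Step 1.} We show that if $\chi$ is smooth, has zero integral and is supported in a given compact subset of $H$, then
\begin{equation}\label{weak}
\Big|\int_H\phi\,\chi\Big|\le Ct^{-1/2}\|f\|_1\|\chi\|_{C^3}.
\end{equation}
Normalize $\|f\|_1=\|\chi\|_{C^3}=1$. Take bump functions $\rho$ on $N$ and $\rho^-$ on $N^-$ of integral one, and define
\[
\theta(nbn^-)=\rho(n)\chi(b)\delta(b)^{-1}\rho^-(n^-).
\]
Then $\int_G\theta=0$. For $z\in X$ and $1\le k\le t$, the function $\Phi(g)=f(za_kga_{-k})$ is left invariant under $\Gamma_{za_k}$. Conjugation by $a_k$ contracts $N^-$, so on compact subsets of $\cO$
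\[
\Phi(nbn^-)=f_b(zn_k)+O(e^{-k}).
\]
Insert this in both sides of the identity $\int\Phi\,\theta=\int\Phi\,\theta'$ of Lemma \ref{trade}, and apply Lemma \ref{square}(a) to the functions $n\mapsto\theta'(nbn^-)$. We obtain fixed compact sets $\Omega_H$ and $\Omega_N$ such that
\[
\Big|\iint f_b(zn_k)\rho(n)\chi(b)\,dn\,db\Big|\le C\int_{\Omega_H}\int_{\Omega_N}S_kf_b(zn_k)\,dn\,db+Ce^{-k}
\]
for all $z$. Apply $\cA_t$ in the variable $z$ and use \eqref{folner} on both sides:
\[
\Big|\int_H\phi\,\chi\Big|\le C\int_{\Omega_H}\cA_t(S_kf_b)(x)\,db+C(e^{-k}+e^{k-t}).
\]
The left-hand side does not depend on $k$. We average over the integers $1\le k\le t$. The Cauchy--Schwarz inequality and Lemma \ref{square}(b) then give \eqref{weak}.

\medskip
\noindent\emph{Step 2.} For a left invariant field $Y$ on $H$, the function $Y\phi$ is obtained from $Yf$ in the same way as $\phi$ from $f$. Moreover $Y\chi$ has zero integral for every test function $\chi$, since $H$ is unimodular. One integration by parts in \eqref{weak} thus gives
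\[
\Big|\int_H(Y_1\cdots Y_j\phi)\,\chi\Big|\le Ct^{-1/2}\|f\|_m\|\chi\|_{C^4}\qquad(1\le j\le m)
\]
for all $\chi$ supported in a given compact set. If $m$ is large in terms of $\dim G$, the Sobolev inequalities imply $|d\phi|\le Ct^{-1/2}\|f\|_m$ on compact sets. Finally, apply \eqref{weak} to the difference of two probability densities supported in small balls around $b$ and $e$. We get $|\phi(b)-\phi(e)|\le C_bt^{-1/2}\|f\|_m$.

\medskip
(ii) If $\mu$ is $N$-invariant, then $\int(f_b-f)\,d\mu=\int\cA_t(f_b-f)\,d\mu$, which tends to zero by (i). Functions that are smooth along the orbits are dense in $C(X)$, so $\mu$ is $H$-invariant.

\medskip
(iii) Since $N$ is amenable, every nonempty closed $N$-invariant set carries an invariant probability measure. By (ii), its support $Y$ is $Q$-invariant. The set $YG=YK$ is closed, hence equal to $X$. So for every $y\in X$ the set $E_y=\{gQ:yg\in Y\}\subset G/Q$ is nonempty, closed and $\Gamma_y$-invariant.

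Suppose that $x\notin Y$. Then $E_x$ misses a neighborhood of $eQ$. Hence $E_{xa_t}=a_{-t}E_x$ misses any given compact subset of the open cell $N^-Q/Q$ when $t$ is large. Passing to a limit, we get a group $\Lambda\in\cS$ and a nonempty $\Lambda$-invariant set disjoint from this Zariski open cell. This contradicts Lemma \ref{zariski}, so $Y=X$.
\end{proof}

\section{A foliation with the slowest possible rate}\label{Srate}

\begin{proof}[Proof of Theorem \ref{rate}]
Take a closed hyperbolic surface of genus two with two disjoint simple closed geodesics whose union does not separate. We choose them so short that they are the central circles of disjoint collars conformal to $[-2,2]\times\R/2\pi\Z$. Cutting along them and unfolding gives a regular cover $L$ with free deck group $F_2$. It consists of four-holed spheres, the \emph{pieces}, glued along a $4$-valent tree. Embed $F_2$ densely in $SO(3)$. The manifold $M=F_2\backslash(L\times SO(3))$ has a minimal analytic foliation whose leaves are all isometric to $L$.

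\medskip
\noindent\emph{Step 1. There is a function $\beta$ on $L$ with $\Delta\beta=1$ and bounded gradient.}
Orient the tree away from one of its ends. Each piece then has one incoming and three outgoing boundary circles. Give the circles integer levels which increase by one across each piece. Let $\beta_0$ be equal, near each circle, to its level plus the collar coordinate $r$, taken to increase with the orientation. Extend $\beta_0$ over the pieces using finitely many models, up to additive constants. On a piece $P$, the integral of $\Delta\beta_0$ is $2\pi(3-1)$, which is the area of $P$. So $\rho_P=(\Delta\beta_0-1)1_P$ has zero integral.

By the Poincar\'e inequality on $P$ and the Riesz theorem, there is a function $u_P$ of energy $O(1)$ such that $\int\nabla u_P\cdot\nabla\psi=-\int\rho_P\psi$ for all $\psi$ of finite energy. Consider a half-collar $[0,2]\times\R/2\pi\Z$ leading away from $P$, and let $E(r)$ be the energy of $u=u_P$ in the part of $L$ beyond the circle at $r$. If $\bar u$ is the mean of $u$ on that circle, Wirtinger's inequality gives
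\[
E(r)=-\int(u-\bar u)\,\partial_ru\,d\vartheta\le\frac12\int\big((\partial_\vartheta u)^2+(\partial_ru)^2\big)\,d\vartheta=-\frac12E'(r).
\]
Hence $E(2)\le e^{-4}E(0)$. By elliptic estimates, $|\nabla u_P|=O(e^{-2j})$ on the pieces at distance $j$ from $P$. There are $O(3^j)$ pieces at distance $j$ from a given one, and $e^2>3$. So, normalizing the $u_P$ to vanish at a base point, we may take $\beta=\beta_0-\sum_Pu_P$. By elliptic regularity, all derivatives of $\beta$ of positive order are bounded.

\medskip
\noindent\emph{Step 2. A variance bound.}
This is the classical estimate for Bloch functions. On the upper half-plane, write $\beta(s+iy)=-\log y+h(s+iy)$. Then $h$ is harmonic and its Euclidean gradient is $O(1/y)$. Take a smooth $w\ge1_{[-1,1]}$ with compact support, and let $I(y)=\int h(s+iy)^2w(s)\,ds$. For $y\le1$,
\[
I''(y)=\int\big(2|\nabla h|^2w-h^2w''\big)\,ds=O(y^{-2}).
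\]
Integrating twice gives $I(e^{-r})\le Cr$ for $r\ge1$.

\medskip
\noindent\emph{Step 3. The test function.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large integer $t$, put $R=\lceil C_0\sqrt t\,\rceil$ and
\[
F=\chi\Big(\frac{\beta-t}R\Big),\qquad \bar F(r)=\frac12\int_{-1}^1F(s+ie^{-r})\,ds.
\]
If $C_0$ is a large enough constant, Step 2 and Chebyshev's inequality give $\bar F(t)\le1/4$ and $\bar F(t+3R)\ge3/4$. So $\bar F(r)-\bar F(r-1)\ge1/(6R)$ for some integer $r\in(t,t+3R]$.

Cut $F$ off outside a large compact subset of $L$, keeping its derivatives bounded, and multiply it by a bump function on $SO(3)$ with small enough support. This defines a function $f$ on $M$, hence on $T^1\cF$, with $\|f\|_m$ bounded independently of $t$. If $x$ is the upward unit vector at $ie^{-r}$, then $\cA_rf(x)=\bar F(r)$ and $\cA_r(f\circ g_1)(x)=\bar F(r-1)$. These differ by at least a positive constant times $r^{-1/2}$.
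\end{proof}

\section{Laminations with a simply connected leaf}\label{Sconv}

To prove Theorem \ref{converse} we mark larger and larger pieces of horospheres on the leaves, in a repetitive way. The idea that a minimal system can take prescribed values on a thin subset of the acting group comes from \cite{GW2} and \cite{GTWZ}. We need in addition to preserve all the stabilizers.

\subsection*{Tiles}
In this section balls are closed balls of $G/K$, and $o=eK$. Let $\beta$ be the Busemann function of the ray $a_to$ with $\beta(o)=0$. It is $N$-invariant. Let $\mathcal L$ be the compact space of $1$-Lipschitz functions $G/K\to[0,1]$. The group $G$ acts on $X\times\mathcal L$ by $(x,\omega)g=(xg,\omega(g\,\cdot))$. For $n\ge1$ put
\[
\phi_n(z)=\max\big\{0,\ \min\{1-|\beta(z)|,\ n-d(o,z)\}\big\}.
\]

Starting from $R_0=\sigma_0=1$, we will define inductively radii $R_n>42\sigma_{n-1}$ and $\sigma_n\ge2R_n$, nonempty open sets $O_n\subset X$, and finite arrangements $\cT_n$ of tiles of levels less than $n$. The terms have the following meaning.

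A \emph{tile} of level $n\ge1$ is a pair $(g,n)$ with $g\in G$. It \emph{lies over} $x$ if $xg\in O_n$. Its \emph{ball} is $B(go,R_n)$, its \emph{double ball} is $B(go,2R_n)$, and its \emph{children} are the members of $g\cT_n$. Its \emph{skeleton} is $g\Sigma_n$, where
\[
\Sigma_n=\partial B(o,R_n)\cup\big(B(o,n)\cap\{|\beta|\le1\}\big).
\]
An \emph{arrangement} is a family of tiles such that, for two distinct members of levels $i\le j$, the double ball of the first misses the ball of the second. Its \emph{descendants} are its members, their children, and so on. A \emph{$j$-hole} is a ball of radius $\sigma_j$ that meets no skeleton of a descendant of level at least $j$. An arrangement is \emph{$n$-full} if its levels are at most $n$ and it has no $j$-hole for $1\le j\le n$.

The construction will have these properties:
\begin{itemize}
\item[(a)] The double balls of the members of $\cT_n$ lie in $B(o,R_n)\setminus\Sigma_n$. If a tile lies over $x$, so do its children.
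\item[(b)] For $j<n$, the arrangement $\{(e,n)\}$ has no $j$-hole inside $B(o,R_n)$.
\item[(c)] If $x\in O_n$, every nontrivial element of $\Gamma_x$ moves $o$ by more than $3R_n$.
\item[(d)] For every $x\in X$, each ball of radius $\sigma_n$ contains the double ball of a tile of level $n$ lying over $x$.
\end{itemize}
By (a), the skeletons of two distinct descendants of levels $i\le j$ are at distance at least $R_i$. To an arrangement $\cT$ we associate the sum $\omega_\cT$ of the functions $\phi_i(g^{-1}\,\cdot)$ over its descendants $(g,i)$. The terms have disjoint supports, so $\omega_\cT\in\mathcal L$. On the ball of a descendant $(g,i)$, it coincides with $\omega_{\{(g,i)\}}$.

\begin{lemma}\label{tiles}
Assume that {\rm(a)--(d)} hold up to level $n$.
\begin{itemize}
\item[(i)] Over each $x\in X$ there is a $\Gamma_x$-invariant $n$-full arrangement.
\item[(ii)] In an $n$-full arrangement, each ball of radius $21\sigma_j$, $1\le j\le n$, meets the skeleton of a descendant of level exactly $j$.
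\end{itemize}
\end{lemma}

\begin{proof}
(i) For $j=n,\dots,1$ in turn, add a maximal $\Gamma_x$-invariant family of tiles of level $j$ over $x$, subject to keeping an arrangement. Suppose that a $j$-hole remains after step $j$. It misses the boundaries of the balls of all members. It lies inside none of these balls, by (b) and because $\sigma_j>R_j$. So it misses them all. By (d) it contains the double ball of a new tile, and by (c) the whole $\Gamma_x$-orbit of this tile can be added. This contradicts maximality.

(ii) Let $\psi$ be a Busemann function or the distance to a point. From every point starts a ray along which $\psi$ grows with unit speed. So each ball of radius $3r+3$ contains a ball of radius $r$ that misses a given set $\{|\psi-c|\le1\}$. Using this twice, a ball of radius $21\sigma_j$ contains one of radius $\sigma_j$ that misses a given skeleton. As $R_{j+1}>42\sigma_j$, the large ball meets at most one skeleton of level greater than $j$. A ball of radius $\sigma_j$ inside it that avoids this skeleton must meet one of level $j$, since it is not a $j$-hole.
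\end{proof}

Let $Y_n\subset X\times\mathcal L$ be the $G$-invariant set of pairs $(x,\omega_\cT)$ with $\cT$ an $n$-full arrangement over $x$. Thus $Y_0=X\times\{0\}$.

\subsection*{The inductive step}
List a countable base of $X\times\mathcal L$, with the whole space occurring infinitely often. Suppose that levels up to $n$ have been built. Let $V$ be the first unused entry of the list which meets $Y_n$, say at $(x,\omega_\cT)$. There are a neighborhood $U$ of $x$ and $r_0>0$ such that $(y,\omega)\in V$ whenever $y\in U$ and $\omega=\omega_\cT$ on $B(o,r_0)$.

Put $r_j=r_{j-1}+3\sigma_j$ for $1\le j\le n$. Choose $h\in G$ so that, with $p=ho$, the balls $B(p,r_n+3R_n)$ and $B(o,n+1)$ are disjoint. Choose $R_{n+1}>42\sigma_n$ so that both lie in the interior of $B(o,R_{n+1})$. Only finitely many members of $h\cT$ have balls meeting $B(p,r_n)$, and they lie over $xh^{-1}$. Since the simply connected leaf is dense, there is a point $x'$ with trivial stabilizer such that they lie over $x'$ and $x'h\in U$.

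We build $\cT_{n+1}$ by performing the following two operations for $j=n,\dots,1$.
\begin{itemize}
\item[(1)] Add the members of level $j$ of $h\cT$ whose balls meet $B(p,r_j)$.
\item[(2)] As long as $B(o,R_{n+1})\setminus\Sigma_{n+1}$ contains a $j$-hole, add a tile of level $j$ over $x'$ whose double ball lies in that hole.
\end{itemize}
As in Lemma \ref{tiles}(i), each hole used in (2) misses the balls already placed, so the process stops. These holes also miss $B(p,r_j-2\sigma_j)=B(p,r_{j-1}+\sigma_j)$. Indeed, a ball of radius $\sigma_j$ inside $B(p,r_j)$ meets the skeleton of a descendant of $h\cT$ of level at least $j$, and the member it descends from has already been added. Consequently the tiles added in (2) stay away from $B(p,r_0)$ and from the double balls of the tiles added later in (1).

So $\cT_{n+1}$ is an arrangement, it satisfies (b) and the first part of (a), and
\begin{equation}\label{sample}
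\omega_{\{(e,n+1)\}}(hz)=\omega_\cT(z)\qquad\text{for }z\in B(o,r_0).
\end{equation}
Take for $O_{n+1}$ a neighborhood of $x'$ so small that $O_{n+1}h\subset U$ and that (a) and (c) hold. Condition (c) can be met because $\Gamma_{x'}$ is trivial and the stabilizers are uniformly discrete and upper semicontinuous. By minimality and compactness of $X$, (d) holds for some $\sigma_{n+1}$. This completes the induction.

\begin{proof}[Proof of Theorem \ref{converse}]
Let
\[
X'=\bigcap_k\overline{\bigcup_{n\ge k}Y_n}.
\]
This set is compact and $G$-invariant. It is the frame bundle of $X'/K$, a closed union of leaves of the foliated bundle $(X\times\mathcal L)/K\to M$.

We check that $X'$ is minimal. A basic open set $V$ meeting $X'$ meets infinitely many of the sets $Y_n$, so it is used in the construction of some level $n+1$. Let $(y,\omega)\in Y_k$ with $k>n$. By Lemma \ref{tiles}(ii), its arrangement has a descendant $(g,n+1)$ with $d(o,go)\le21\sigma_{n+1}+R_{n+1}$. By \eqref{sample} and the choice of $O_{n+1}$, we have $(y,\omega)gh\in V$. Here $g$ stays in a compact set independent of $k$. Therefore every orbit in $X'$ meets $\overline V$, and minimality follows.

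By Lemma \ref{tiles}(i) and compactness, each $x\in X$ has a lift $(x,\omega)\in X'$ with $\omega$ invariant under $\Gamma_x$. Its stabilizer is $\Gamma_x$, which proves (i).

Each $Y_n$ contains a point with $\omega=\phi_n$ on $B(o,n)\cap\{|\beta|\le1\}$. Hence
\[
Y=\{(x,\omega)\in X':\ \omega=1-|\beta|\text{ on }\{|\beta|\le1\}\}
\]
is nonempty. It is closed and $N$-invariant. If $\beta(a_to)=-1$, then $\omega(o)$ equals $1$ on $Y$ and $0$ on $Ya_t$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{equivalence}]
If (i) holds, the leaves of $\cF$ satisfy \eqref{inj}. In a compact lamination with one of them as a dense leaf, every stabilizer is nontrivial, by upper semicontinuity. Theorem \ref{symmetric} then gives (ii) and (iii). If (i) fails, the set $Y$ of Theorem \ref{converse} contradicts (ii), and a horocycle invariant probability measure on $Y$ contradicts (iii).
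\end{proof}

\end{document}
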